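\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\btau}{\bar\tau}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\wt}{wt}

\title{Planted Clique Is as Hard as Worst-Case Clique\\ for Subgraph Statistics}
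\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Strongish Planted Clique Hypothesis (SPCH) of Manurangsi, Rubinstein and Schramm says that detecting a planted clique takes time $n^{\Omega(\log n)}$. It implies tight worst-case lower bounds for finding cliques. We prove a converse for \emph{subgraph statistics}, that is, linear combinations of subgraph counts. No restriction is placed on the algorithm that evaluates the statistic.

Suppose that a statistic built from subgraphs with $O(\log^2 n)$ edges, which is the size used by the natural tests, has even a weak advantage against a planted clique of size $n^{1/2-\eps}$. We show that evaluating it is as hard as counting $k$-cliques in arbitrary $\sqrt n$-vertex graphs, for $k=\Omega(\log n/(\log\log n)^{3/2})$. Under a worst-case hypothesis this gives SPCH for such statistics, up to the $\log\log n$ factors in the exponent. The lower bound stays superpolynomial for subgraphs with up to $\log^{3-o(1)}n$ edges.

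The main step is unconditional. No linear combination of homomorphism counts of patterns that exclude a fixed minor, and have $o(\log^3 n/\log\log n)$ edges, has nontrivial advantage. This passes the degree $\log^2 n$ at which the usual low-degree lower bound stops.
\end{abstract}

\section{Introduction}

Average-case assumptions often give tight lower bounds through short reductions. The price is that the assumptions themselves are hard to justify. The usual justification is a lower bound against a restricted family of algorithms. A reduction from a worst-case problem would be more convincing, since it also speaks about algorithms that nobody has found yet. This paper gives such a reduction for planted clique and for the most studied family of tests.

\paragraph{Strongish Planted Clique Hypothesis}
Let $\cG(n,\frac12)$ be the uniform distribution on $n$-vertex graphs, and let $\cG(n,\frac12,\kappa)$ be the same distribution with a clique added on $\kappa$ random vertices. Manurangsi, Rubinstein and Schramm~\cite{MRS21} conjectured that, for some $\delta\in(0,\frac12)$ and $\kappa=\lceil n^\delta\rceil$, the two cannot be told apart in time $n^{o(\log n)}$. From this hypothesis (SPCH) they derived tight lower bounds for Densest $k$-Subgraph, graph pattern detection and related problems. They asked for either a refutation or further evidence.

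The evidence they cite consists of lower bounds for Sum-of-Squares~\cite{BHKKMP19} and for statistical algorithms~\cite{FGRVX17}. It is also known that polynomials of degree $o(\log^2n)$ fail~\cite{Hop18}. These results suggest that a test has to look at subgraphs with about $\log n$ vertices and $\log^2n$ edges. They do not exclude a fast algebraic way of aggregating over such subgraphs. The concern is a real one. Sum-of-Squares needs linear degree for 3-SAT~\cite{Gri01,Sch08}, yet two recent preprints give subexponential algorithms for that problem~\cite{Ope26,Cla26}. (Nothing below depends on them.)

\paragraph{Worst-Case Clique Hypothesis}
The exponent of $k$-Clique was recently lowered by a constant factor~\cite{VWZ26}, but no $N^{o(k)}$ algorithm is known~\cite{Lae26}. We use the following circuit form of the assumption that none exists.

\begin{hypothesis}\label{hyp}
There is $\alpha>0$ such that, for all sufficiently large $N$ and all $k$ with $1/\alpha\le k\le\log N$, every Boolean circuit deciding whether an $N$-vertex graph has a $k$-clique has size at least $N^{\alpha k}$.
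\end{hypothesis}

The circuit form of SPCH implies Hypothesis~\ref{hyp} (Appendix~\ref{app}). We are interested in the opposite direction.

\subsection*{Subgraph Statistics}
A \emph{statistic} is a real function $f$ on $n$-vertex graphs that is invariant under isomorphism. Its \emph{degree} is its degree as a multilinear polynomial in the edge indicators. So the statistics of degree at most $D$ are exactly the linear combinations of counts of subgraphs with at most $D$ edges. Examples are clique counts, signed subgraph counts, and traces of powers of the adjacency matrix or of matrices built from it by invariant polynomial rules. The \emph{advantage} of a nonconstant $f$ is the quantity studied by the low-degree method~\cite{Hop18,KWB19}:
\[
\Adv_\kappa(f)=\frac{\bigl|\E_{\cG(n,\frac12,\kappa)}f-\E_{\cG(n,\frac12)}f\bigr|}{\sqrt{\Var_{\cG(n,\frac12)}f}}.
\]
Among all polynomials of a given degree, the largest advantage is attained by a statistic, as one sees by averaging over vertex permutations. For $\kappa\ge\lceil3\log n\rceil$, the number of cliques of size $\lceil3\log n\rceil$ has degree $O(\log^2n)$ and unbounded advantage (Appendix~\ref{app}). It can be evaluated in time $n^{O(\log n)}$. We ask whether some other statistic, evaluated by some other method, can do much better.

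\subsection{Contributions: Planted Clique Hardness from Worst-Case Hardness}

\subsubsection{Running time lower bounds}

Our main result is that every useful statistic of moderate degree can be used to count large cliques in arbitrary graphs.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,\frac12)$ there is $c>0$ such that the following holds for all sufficiently large $n$ and all $\kappa\le n^{1/2-\eps}$. Let $D\ge\log^2n$ and $k\ge3$ be integers with
\[
k\sqrt{\log k}\cdot D\log D\le c\log^3n,
\]
and let $f$ be a statistic of degree at most $D$ with $\Adv_\kappa(f)>3n^{-\eps}$. Then the number of $k$-cliques in an arbitrary graph $\Gamma$ on $\lfloor\sqrt n\rfloor$ vertices is a fixed linear combination of $4D+2$ values of $f$. Each adjacency bit of each queried graph is a constant or a fixed adjacency bit of $\Gamma$.

If moreover $f$ is rational-valued and is computed by a Boolean circuit of size $s$, then $k$-Clique on $\lfloor\sqrt n\rfloor$ vertices has circuits of size $(sn)^{O(1)}$, with an absolute constant in the exponent.
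\end{theorem}

Only the function $f$ is required to be invariant. The circuit is arbitrary. It may break the symmetry, use cancellations, or work over any ring.

\begin{corollary}\label{cor:spch}
Assume Hypothesis~\ref{hyp}. Fix $\eps\in(0,\frac12)$ and let $\kappa\le n^{1/2-\eps}$. Let $\log^2n\le D\le\log^3n/(\log\log n)^2$. Every rational-valued statistic of degree at most $D$ with advantage greater than $3n^{-\eps}$ needs circuits of size
\[
n^{\Omega\left(\frac{\log^3n}{D(\log\log n)^{3/2}}\right)}.
\]
In particular, for $D=O(\log^2n)$ the size is $n^{\Omega(\log n/(\log\log n)^{3/2})}$.
\end{corollary}

For a superpolynomial bound, the non-uniform version of $\mathrm{FPT}\ne\mathrm{W}[1]$ is enough.

\begin{corollary}\label{cor:w1}
Assume that for every $a$ there is a $k$ such that $k$-Clique has no circuits of size $O(N^a)$. Fix $\eps\in(0,\frac12)$ and let $\kappa\le n^{1/2-\eps}$. Then no family of rational-valued statistics with polynomial-size circuits and degree $o(\log^3n/\log\log n)$ has advantage greater than $3n^{-\eps}$ for all large $n$.
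\end{corollary}

\subsubsection{An unconditional lower bound}

Let $\nabla(F)$ be the largest ratio of edges to vertices in a nonempty minor of $F$. It is at most the treewidth of $F$, and it is bounded on every class that excludes a minor. Let $\cV(d,D)$ be the linear span of the homomorphism counts $\hom(F,\cdot)$ over all graphs $F$ with at most $D$ edges and $\nabla(F)\le d$.

\begin{theorem}\label{thm:uncond}
Fix $\eps\in(0,\frac12)$. Let $n$ be sufficiently large, let $\kappa\le n^{1/2-\eps}$, and let $d\ge1$ and $D\ge\log^2n$ be integers with
\[
d\cdot D\log D\le\frac{\eps^2}{200}\log^3n .
\]
Then every nonconstant $f\in\cV(d,D)$ has $\Adv_\kappa(f)\le3n^{-\eps}$.
\end{theorem}

The number of terms in $f$ and the size of its coefficients are unrestricted. The theorem therefore also covers every polynomial in such counts that stays within the budget of $D$ edges, because a product of homomorphism counts is the homomorphism count of a disjoint union.

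The proofs use only that the planted structure sits on $\kappa$ vertices. All four results hold unchanged if the clique is replaced by any other graph on $\kappa$ vertices, fixed or random. This includes planted dense subgraphs and planted random subgraphs~\cite{ABIKN23}.

\subsection{Techniques}

Write $f$ as a linear combination of homomorphism counts. If some pattern in this expansion has a $K_k$ minor, we reduce from $k$-Clique. This part follows known lines. It is a form of the complexity monotonicity of Curticapean, Dell and Marx~\cite{CDM17}, and it uses the graphs of Cai, F\"urer and Immerman~\cite{CFI92} as a filter, an idea of Curticapean~\cite{Cur24}. The one point of care is that the filter is applied only to a small-degree model of the minor. This keeps the cost polynomial although the pattern has up to $\log^3n$ edges and may have large degrees.

Otherwise $f\in\cV(d,D)$ with $d=O(k\sqrt{\log k})$, and we need Theorem~\ref{thm:uncond}. This would be a routine computation if the \emph{Fourier} expansion of $f$ contained only sparse patterns. But a homomorphism may identify vertices, so the homomorphism count of a planar pattern, or even of a matching, has Fourier coefficients on dense patterns. One hopes that these are negligible, because each identification costs a factor $n^{-1/2}$ after normalization.

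That hope fails for two reasons. First, identifications can be profitable. If two vertices have $j$ common neighbors of degree two, then identifying them cancels $2j$ signed edges and gains a factor $n^{(j-1)/2}$. Such a gain in one part of a pattern can pay for any number of harmful identifications in another part. Second, the large terms of different patterns may cancel in a linear combination, and leave the harmful terms exposed.

We deal with both by constructing a better basis of $\cV(d,D)$. We expand each count as a sum over ways of gluing edges together, and observe that the exponent of $n$ in a term is a \emph{supermodular} function of the set of glued groups. Hence each term splits uniquely into a ``saturated'' part, which collects all the profit, and a ``costly'' part. Rado's theorem on independent transversals shows that a saturated part only performs a minor operation. So all saturated parts can be absorbed exactly into a change of basis, without leaving $\cV(d,D)$. In the new basis, every identification that is not a minor operation does cost $n^{-1/2}$. This gives a decay theorem for Fourier coefficients on dense patterns (Theorem~\ref{thm:decay}), which concerns only $\cG(n,\frac12)$.

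\subsection{Discussion and Open Questions}

These results fall short of deriving SPCH from a worst-case assumption. They apply to invariant functions of degree below $\log^3n$ that are evaluated exactly on every graph. They do not cover algorithms that only estimate a statistic, as color coding does, or that are correct only on typical graphs. As is usual in the low-degree method, success is measured by the advantage, and we do not bound the error of an arbitrary threshold test. The reduction is non-uniform: it needs $O(D\log D)$ bits of advice to decide $k$-Clique. We also make no progress on the question in~\cite{MRS21} of $n^{\Omega(1)}$-factor hardness for Densest $k$-Subgraph.

Some degree restriction is necessary in Theorem~\ref{thm:uncond}, since homomorphism counts of trees determine almost every graph~\cite{BES80,Dvo10}. To go much beyond $\log^3n$ one may therefore need a source of hardness other than minors. The most interesting next step would be to allow approximate evaluation. It would also be good to remove the factor $(\log\log n)^{3/2}$ from Corollary~\ref{cor:spch}.

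\subsection{Other Related Works}

\paragraph{Worst-case to average-case reductions.}
Counting cliques in random graphs is known to be as hard as in the worst case, in various parameter ranges~\cite{GR18,BBB19}. Those results concern one specific count, and leave open that another statistic detects a planted clique faster. Theorem~\ref{thm:main} covers all statistics up to a given degree, but needs evaluation on all inputs.

\paragraph{Low-degree polynomials and diagrams.}
The low-degree method uses degree as a proxy for running time, and the proxy can fail at the quasi-polynomial scale~\cite{BHJK25}. We use degree only to delimit the family of tests. Expansions of invariant polynomials into nearly orthogonal diagrams appear in~\cite{MW22,KMW24,JP24}, and our starting point is the same kind of Wick expansion. What we need in addition is a basis that respects a minor-closed class exactly. The splitting in Section~\ref{sec:split} is an instance of the standard decomposition of a supermodular function at its largest maximizer.

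\paragraph{Homomorphism counts and symmetry.}
Roberson~\cite{Rob22} studies which patterns distinguish Cai--F\"urer--Immerman graphs. Dawar, Pago and Seppelt~\cite{DPS25} relate polynomials with small \emph{symmetric} circuits to homomorphism counts of bounded treewidth. Our circuits need not be symmetric. For cliques of size $\Theta(\sqrt n)$, Kunisky and Mao~\cite{KM26} study the trade-off between clique size and running time from the algorithmic side.

\subsection*{Preliminaries and Notation}

Logarithms are in base two, and $(n)_v=n(n-1)\cdots(n-v+1)$. A \emph{pattern} is a simple graph without isolated vertices, considered up to isomorphism. A \emph{multipattern} may also have loops and parallel edges. The empty graph is a pattern, and all of its counts equal $1$. We write $v(F)$ and $e(F)$ for the numbers of vertices and edges. Minors and $\nabla$ of a multipattern refer to its underlying simple graph. Let $\cC(d,D)$ be the set of patterns $F$ with $e(F)\le D$ and $\nabla(F)\le d$. Their homomorphism counts span $\cV(d,D)$.

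For a graph $G$ on $[n]$, let $A_{uu}=0$, and for $u\ne u'$ let $A_{uu'}=1$ if $uu'$ is an edge and $A_{uu'}=-1$ otherwise. For a multipattern $F$ and a pattern $H$, define
\[
\sigma(F)=\sum_{x:V(F)\to[n]}\ \prod_{ab\in E(F)}A_{x_ax_b},\qquad
\tau(H)=\sum_{\substack{x:V(H)\to[n]\\ \text{injective}}}\ \prod_{ab\in E(H)}A_{x_ax_b},
\]
and $\btau(H)=n^{-v(H)/2}\tau(H)$. The norm $\|\cdot\|$ is the $L^2$ norm under $\cG(n,\frac12)$. The functions $\tau(H)$ are orthogonal, and $\|\tau(H)\|^2=|\Aut(H)|\,(n)_{v(H)}$. In particular,
\begin{equation}\label{eq:norm}
\|\btau(H)\|^2\ge\tfrac12\qquad\text{whenever } e(H)\le D\text{ and } n\ge8D^2.
\end{equation}
The following standard facts are proved in Appendix~\ref{app}.

\begin{observation}\label{obs}
(i) Every statistic of degree at most $D$ is a linear combination of the functions $\hom(F,\cdot)$ over patterns $F$ with at most $D$ edges. (ii) If $F$ is a multipattern with $e(F)\le D$ and $\nabla(F)\le d$, then $\sigma(F)\in\cV(d,D)$.
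\end{observation}

We use two published theorems.

\begin{theorem}[Rado~\cite{Rad42}, in the form of Perfect~\cite{Per69}]\label{thm:rado}
Let $L_1,\dots,L_i$ be subsets of a matroid with rank function $\rho$. The largest independent set formed by choosing distinct elements from distinct sets $L_j$ has size
$\min_{Z\subseteq[i]}\bigl(\rho(\bigcup_{j\in Z}L_j)+i-|Z|\bigr)$.
\end{theorem}

\begin{theorem}[Kostochka~\cite{Kos84}, Thomason~\cite{Tho84}]\label{thm:kt}
There is an absolute constant $C_0\ge1$ such that, for all $k\ge3$, every graph $F$ without a $K_k$ minor has $\nabla(F)\le\lfloor C_0k\sqrt{\log k}\rfloor$.
\end{theorem}

\section{Fourier Decay on Dense Patterns}

This section proves that a function in $\cV(d,D)$ has very little Fourier weight on patterns with many more than $d$ edges per vertex.

\begin{theorem}[Decay]\label{thm:decay}
Let $d\ge1$, $D\ge10^7$ and $n\ge8D^2$. Every $f\in\cV(d,D)$ has an expansion $f=\sum_Hc_H\btau(H)$ over patterns with at most $D$ edges, and for every real $M\ge0$,
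\[
\sum_{H:\ e(H)>d(v(H)+M)}|c_H|\ \le\ D^{9D}\,n^{-M/2}\,\|f\|.
\]
\end{theorem}

\subsection{Gluings}

Define $\theta_j$ by $\tanh t=\sum_{j\ge1}\theta_jt^j/j!$. Then $\theta_1=1$, $\theta_j=0$ for even $j$, and $|\theta_j|\le j!$. For a multipattern $F$, put
\begin{equation}\label{eq:omega}
\omega(F)=\sum_\pi\Theta(\pi)\,\tau(F/\pi),\qquad \Theta(\pi)=\prod_{p\in E(F/\pi)}\theta_{j_p}.
\end{equation}
Here $\pi$ ranges over the partitions of $V(F)$ with no edge inside a part, $F/\pi$ is the simple quotient graph, and $j_p$ is the number of edges of $F$ that lie over $p$. If $F$ has a loop, the sum is empty. Note that $F/\pi$ has no isolated vertices.

We regard the two ends of every edge, including a loop, as distinguishable.

\begin{framed}
\noindent\textbf{Gluings of a multipattern $F$}

\smallskip\noindent
A \emph{group} is a set of $j$ edges of $F$, with $j\ge2$ even, together with one of the following types.
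\begin{enumerate}
\item An orientation of its edges, up to reversing all of them. The group identifies all its tails with each other and all its heads with each other. It has weight $\theta_{j-1}$.
\item The type ``collapse''. The group identifies all ends of its edges. It has weight $-2^{j-1}\theta_{j-1}$.
\end{enumerate}
A \emph{gluing} $\cP$ is a set of edge-disjoint groups, and $\wt(\cP)$ is the product of their weights. The identifications partition $V(F)$ into \emph{blocks}. A block is \emph{dead} if every edge incident to it belongs to a group, and \emph{live} otherwise. The multipattern $F/\cP$ has the live blocks as vertices and the ungrouped edges as edges.
\end{framed}

Let $i(\cP)$ be the number of dead blocks, and let $r(\cP)$ be $v(F)$ minus the number of blocks. Thus $v(F/\cP)=v(F)-r(\cP)-i(\cP)$. The \emph{profit} of $\cP$ is
\[
\phi(\cP)=i(\cP)-r(\cP).
\]
The next lemma is the Wick expansion for random signs. Its proof is in Appendix~\ref{app}.

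\begin{lemma}\label{lem:wick}
For every multipattern $F$, we have $\sigma(F)=\sum_{\cP}\wt(\cP)\,n^{i(\cP)}\,\omega(F/\cP)$.
\end{lemma}

Gluings compose. The gluings of $F$ that contain $\cP$ are exactly the sets $\cP\cup\cQ$, where $\cQ$ is a gluing of $F/\cP$. Here $F/(\cP\cup\cQ)=(F/\cP)/\cQ$, the weights multiply, and each of $i$, $r$ and $\phi$ adds.

\subsection{Splitting a Gluing}\label{sec:split}

A \emph{link} of a group is a pair of distinct vertices that the group identifies: two tails, two heads, or any two ends if the type is ``collapse''. Then $r(\cP)$ is the rank of the set of links of $\cP$ in the graphic matroid of the complete graph on $V(F)$. For a dead block $B$ of $\cP$, let $\cP_B$ be the set of groups that contain an edge incident to $B$.

\begin{lemma}\label{lem:super}
For every gluing $\cP$ and every $\cP'\subseteq\cP$, the number $i(\cP')$ equals the number of dead blocks $B$ of $\cP$ with $\cP_B\subseteq\cP'$. The function $\phi$ is supermodular on the subsets of $\cP$.
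\end{lemma}

\begin{proof}
No group of $\cP\setminus\cP'$ touches a dead block of $\cP'$. So such a block $B$ is also a dead block of $\cP$, and $\cP_B\subseteq\cP'$. Conversely, let $B$ be a dead block of $\cP$. All links inside $B$ come from $\cP_B$, so $B$ is a dead block of every $\cP'\supseteq\cP_B$. This proves the first claim.

Each indicator $\mathbf 1[\cP_B\subseteq\cP']$ is a supermodular function of $\cP'$, so $i$ is supermodular. The function $r$ is the rank of a union of sets in a matroid, so it is submodular.
\end{proof}

Call $\cP$ \emph{saturated} if $\phi(\cP')\le\phi(\cP)$ for all $\cP'\subseteq\cP$. Call it \emph{costly} if $\phi(\cP')<0$ for all nonempty $\cP'\subseteq\cP$. The empty gluing has both properties.

\begin{lemma}[Splitting]\label{lem:split}
Every gluing $\cP$ of $F$ can be written in exactly one way as $\cP^*\cup\cQ$, where $\cP^*$ is a saturated gluing of $F$ and $\cQ$ is a costly gluing of $F/\cP^*$.
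\end{lemma}

\begin{proof}
For existence, let $\cP^*$ be a subset of $\cP$ that maximizes $\phi$ and has the largest cardinality among the maximizers. It is saturated. Adding further groups of $\cP$ strictly lowers $\phi$, so $\cP\setminus\cP^*$ is costly for $F/\cP^*$.

For uniqueness, take any splitting as in the statement and any $\cP'\subseteq\cP$. Supermodularity, saturation and costliness give, in this order,
\[
\phi(\cP')\le\phi(\cP'\cup\cP^*)+\phi(\cP'\cap\cP^*)-\phi(\cP^*)\le\phi(\cP'\cup\cP^*)\le\phi(\cP^*).
\]
The last inequality is strict unless $\cP'\subseteq\cP^*$. So $\cP^*$ is a maximizer that contains all other maximizers, and this determines it.
\end{proof}

Define
\begin{equation}\label{eq:b}
b(F)=\sum_{\cQ\text{ costly}}\wt(\cQ)\,n^{i(\cQ)}\,\omega(F/\cQ).
\end{equation}
Lemmas~\ref{lem:wick} and~\ref{lem:split} give the exact identity
\begin{equation}\label{eq:factor}
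\sigma(F)=\sum_{\cP\text{ saturated}}\wt(\cP)\,n^{i(\cP)}\,b(F/\cP).
\end{equation}

\subsection{Gluings and Minors}

We now show that saturated gluings are minor operations, and that any other gluing pays for its distance from being one. The idea is that a dead block can be used to connect one pair of its neighbors.

\begin{lemma}\label{lem:minor}
Let $\cP$ be a gluing of $F$, and let $m=\max_{\cP'\subseteq\cP}\phi(\cP')-\phi(\cP)$.
\begin{enumerate}
\item[(i)] If $m=0$, then the simple graph underlying $F/\cP$ is a minor of $F$.
\item[(ii)] In general, that simple graph has at most $\nabla(F)\cdot(v(F/\cP)+m)$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
For a dead block $B$, let $L_B$ be the set of links of the groups in $\cP_B$. We first note:
\begin{equation}\tag{$*$}
\text{a link in $L_B$ either lies inside $B$, or both of its vertices have a neighbor in $B$.}
\end{equation}
Indeed, a collapsing group that touches $B$ lies entirely in $B$. An oriented group that touches $B$ has, say, all its tails in $B$, and then each of its heads is adjacent to a vertex of $B$.Let $\cZ$ be a set of dead blocks, and put $\cP_\cZ=\bigcup_{B\in\cZ}\cP_B$. The set $\bigcup_{B\in\cZ}L_B$ has rank $r(\cP_\cZ)$, and $i(\cP_\cZ)\ge|\cZ|$ by Lemma~\ref{lem:super}. Hence
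\[
r(\cP_\cZ)+i(\cP)-|\cZ|\ \ge\ i(\cP)-\phi(\cP_\cZ)\ \ge\ i(\cP)-\phi(\cP)-m\ =\ r(\cP)-m.
\]
By Theorem~\ref{thm:rado}, we can choose distinct links $\ell_B\in L_B$ for at least $r(\cP)-m$ dead blocks $B$, so that the chosen links form a forest. Add a set $E^+$ of at most $m$ further links to obtain a spanning tree of every block.

If $\ell_B$ is defined, say that $B$ \emph{points to} the block that contains $\ell_B$. Each block points to at most one block, and live blocks point nowhere. So the blocks whose chain of pointers reaches a given live block $C$ form a tree rooted at $C$. These trees are disjoint. We discard all blocks outside them, which include all blocks on pointer cycles. For a remaining block $B$, let $B^+$ be the union of the blocks in its subtree.

We claim that $B^+$ is connected in $F+E^+$, and argue by induction from the leaves. Each edge of the spanning tree of $B$ is in $E^+$ or equals $\ell_{B'}$ for a child $B'$ of $B$. For every child $B'$, the link $\ell_{B'}$ lies outside $B'$. By $(*)$, both of its vertices have a neighbor in $(B')^+$, which is connected by induction. Thus the vertices of $B$ are connected to each other within $B^+$, and every $(B')^+$ is attached to them. This proves the claim.

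We have found disjoint sets $C^+\supseteq C$, one for each live block $C$, that are connected in $F+E^+$. Without $E^+$, they fall into at most $v(F/\cP)+m$ pieces that are connected in $F$. Contract each piece and delete the remaining vertices. The result is a minor of $F$. Every edge of $F/\cP$ between distinct live blocks is an edge of $F$ between distinct pieces, and different pairs of blocks give different pairs of pieces. This proves (ii). If $m=0$, the pieces are the sets $C^+$ themselves, which proves (i).
\end{proof}

\subsection{The New Basis}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Write $\cC=\cC(d,D)$ and $\cV=\cV(d,D)$, and put $\bar b(F)=n^{-v(F)/2}b(F)$.

\medskip\noindent\textbf{The functions $b(F)$ lie in $\cV$.}
Let $F$ be a multipattern with $e(F)\le D$ and $\nabla(F)\le d$. In~\eqref{eq:factor} the empty gluing contributes $b(F)$. For every other saturated $\cP$, the multipattern $F/\cP$ has fewer edges than $F$, and $\nabla(F/\cP)\le d$ by Lemma~\ref{lem:minor}(i). Since $\sigma(F)\in\cV$ by Observation~\ref{obs}(ii), induction on $e(F)$ gives $b(F)\in\cV$.

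\medskip\noindent\textbf{Their Fourier expansion.}
Now let $F\in\cC$. By~\eqref{eq:omega} and~\eqref{eq:b},
\begin{equation}\label{eq:expand}
\bar b(F)=\sum_{\cQ\text{ costly}}\ \sum_\pi\ \wt(\cQ)\,\Theta(\pi)\,n^{-m/2}\,\btau(H),
\end{equation}
where in each term
\[
H=(F/\cQ)/\pi,\qquad\mu=v(F/\cQ)-v(H),\qquad m=\mu-\phi(\cQ)\ge0.
\]
To check the power of $n$, note that $v(F)-v(H)=r(\cQ)+i(\cQ)+\mu$. Since $\cQ$ is costly, the largest profit of a subset of $\cQ$ is $0$. Lemma~\ref{lem:minor}(ii) therefore gives
\begin{equation}\label{eq:edges}
e(H)\ \le\ d\,\bigl(v(F/\cQ)-\phi(\cQ)\bigr)\ =\ d\,(v(H)+m).
\end{equation}

Put $s(H)=v(H)+e(H)\le3D$. The term with $\cQ$ empty and $\pi$ discrete is $\btau(F)$. Every other term has $j:=s(F)-s(H)\ge1$. We claim that, for each $j\ge1$,
\begin{equation}\label{eq:mass}
\sum_{\text{terms with }s(F)-s(H)=j}|\wt(\cQ)\Theta(\pi)|\ \le\ K^j,\qquad\text{where }K=32D^2.
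\end{equation}
Let $a$ be the number of grouped edges and let $a'=e(F/\cQ)-e(H)$, so that $a+a'+\mu\le j$. Fix $(a,a',\mu)$.
\begin{itemize}
\item The types of a group with $g$ edges have total absolute weight at most $2^g(g-1)!$. Summing $\prod(g-1)!$ over all partitions of an $a$-element set gives $a!$. So the gluings have total absolute weight at most $\binom Da2^aa!\le(2D)^a$.
\item Each $\pi$ is generated by $\mu$ pairs of vertices, so there are at most $(2D)^{2\mu}$ choices of $\pi$.
\item We have $|\Theta(\pi)|\le\prod_pj_p!\le\prod_pD^{j_p-1}=D^{a'}$.
\end{itemize}
The product of these bounds is at most $(2D)^{2j}$, and there are at most $(j+1)^3\le8^j$ triples. This proves~\eqref{eq:mass}.

\medskip\noindent\textbf{They form a basis.}
Define the norm $\|\sum_Hc_H\btau(H)\|_*=\sum_H|c_H|(3K)^{s(H)}$. By~\eqref{eq:mass} and $m\ge0$,
\[
\|\bar b(F)-\btau(F)\|_*\le\sum_{j\ge1}K^j(3K)^{s(F)-j}=\tfrac12(3K)^{s(F)}.
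\]
So for $f=\sum_{F\in\cC}a_F\bar b(F)$, the triangle inequality gives
\begin{equation}\label{eq:cond}
\sum_{F\in\cC}|a_F|(3K)^{s(F)}\le2\|f\|_*.
\end{equation}
In particular, the functions $\bar b(F)$ with $F\in\cC$ are linearly independent. They lie in $\cV$, and $\dim\cV\le|\cC|$. Hence they form a basis of $\cV$.

\medskip\noindent\textbf{Decay.}
Let $f=\sum_Fa_F\bar b(F)=\sum_Hc_H\btau(H)$. If $e(H)>d(v(H)+M)$, then by~\eqref{eq:edges} every term of~\eqref{eq:expand} that produces $H$ has $m>M$. Using~\eqref{eq:mass} and~\eqref{eq:cond},
\[
\sum_{H:\ e(H)>d(v(H)+M)}|c_H|\ \le\ n^{-M/2}\sum_F|a_F|\sum_{j=1}^{s(F)}K^j\ \le\ 2n^{-M/2}\|f\|_*.
\]
There are at most $(2D)^{2D}$ patterns with at most $D$ edges, and $|c_H|\le\sqrt2\|f\|$ by~\eqref{eq:norm}. Thus, for $D\ge10^7$,
\[
2\|f\|_*\le2\sqrt2\,(2D)^{2D}(96D^2)^{3D}\|f\|\le D^{9D}\|f\|.\qedhere
\]
\end{proof}

\section{The Unconditional Lower Bound}

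Theorem~\ref{thm:uncond} follows by treating dense and sparse patterns separately. The dense ones have negligible coefficients, and the sparse ones are too few to carry a signal.

\begin{proof}[Proof of Theorem~\ref{thm:uncond}]
The assumptions imply $\log^2n\le D\le\log^3n$, so Theorem~\ref{thm:decay} applies for large $n$. Constants lie in $\cV(d,D)$, so we may assume that $f$ has mean zero under $\cG(n,\frac12)$ and that $\|f\|=1$. Write $f=\sum_Hc_H\btau(H)$, where every $H$ has $2\le v(H)\le2D$. By~\eqref{eq:norm}, $\sum_Hc_H^2\le2$.

Condition on the planted set $S$. A monomial of $\tau(H)$ has mean zero unless all its vertices lie in $S$. So under the planted distribution,
\[
|\E\,\btau(H)|\le\kappa^{v(H)}n^{-v(H)/2}\le n^{-\eps v(H)},\qquad\text{and hence}\qquad\Adv_\kappa(f)\le\sum_H|c_H|\,n^{-\eps v(H)}.
\]
Put $M=20D\log D/\log n$. Call $H$ \emph{dense} if $e(H)>d(v(H)+M)$, and \emph{sparse} otherwise.

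\medskip\noindent\textbf{Dense patterns.} By Theorem~\ref{thm:decay}, they contribute at most $D^{9D}n^{-M/2}=D^{-D}\le1/n$.

\medskip\noindent\textbf{Sparse patterns.} We claim that at most $n^{\eps v}$ sparse patterns have $v$ vertices, for each $v\le2D$. If $v\le2\eps\log n$, this holds because $2^{v^2/2}\le n^{\eps v}$.

Suppose that $v>2\eps\log n$. The assumptions give
\[
d\log D\le\frac{\eps^2\log n}{200},\qquad dM\le e_0:=\frac{\eps^2\log^2n}{10}\le v^2.
\]
A sparse pattern on $[v]$ is the union of a graph with at most $dv$ edges and a graph with at most $e_0$ edges. The number of choices for the first is at most $v^{2dv}\le D^{4dv}\le n^{0.01\eps v}$. For the second, we use $1+2\ln y\le2y$ with $y=v/\sqrt{e_0}$. The number of choices is at most
\[
\left(\frac{\mathrm e\,v^2}{e_0}\right)^{e_0}\le\exp\bigl(2v\sqrt{e_0}\bigr)\le n^{0.92\eps v}.
\]
This proves the claim. By Cauchy--Schwarz, the sparse patterns contribute at most
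\[
\Bigl(2\sum_{v\ge2}n^{\eps v}n^{-2\eps v}\Bigr)^{1/2}\le2n^{-\eps}.
\]
Altogether $\Adv_\kappa(f)\le2n^{-\eps}+1/n\le3n^{-\eps}$.
\end{proof}

\section{Running Time Lower Bounds}

\subsection{The Reduction from $k$-Clique}

It remains to handle statistics whose expansion contains a pattern with a large clique minor.

\begin{lemma}\label{lem:reduction}
Let $f=\sum_Fa_F\hom(F,\cdot)$ on $n$-vertex graphs, where the sum is over patterns with at most $D$ edges. Suppose that some $F$ with $a_F\ne0$ has a $K_k$ minor, where $k\ge3$, and that
\[
n\ge2D+2D(2D+1)2^kN.
\]
Then there are $n$-vertex graphs $G_{w,\xi}(\Gamma)$, for $w\in[2D+1]$ and $\xi\in\{0,1\}$, an integer $t\le2D$ and a real $\lambda\ne0$ with the following properties. Each adjacency bit of $G_{w,\xi}(\Gamma)$ is a constant or a fixed adjacency bit of $\Gamma$. For every graph $\Gamma$ on $[N]$, the function
\[
w\ \longmapsto\ f(G_{w,0}(\Gamma))-f(G_{w,1}(\Gamma))
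\]
agrees with a polynomial of degree at most $2D$, whose coefficient of $w^t$ is $\lambda$ times the number of $k$-cliques in $\Gamma$.
\end{lemma}

\begin{proof}
Among the patterns with $a_F\ne0$ that have a $K_k$ minor, let $F^*$ have the most edges and, subject to that, the most vertices. Choose a subgraph $T$ of $F^*$ that consists of $k$ disjoint trees and one edge between every two of them. By pruning, we may assume that every leaf of each tree meets one of these connecting edges. Then $T$ is connected and has maximum degree at most $k-1$.

Let $U=V(T)$ and $t=|U|$, and fix $a_0\in U$. For $a\in U$, let $E_a$ be the set of edges of $T$ at $a$. Let $Y\subseteq E(F^*)\setminus E(T)$ be a set of edges, to be chosen at the end. We write $T\cup Y$ for the graph on $V(F^*)$ with edge set $E(T)\cup Y$.

\begin{framed}
\noindent\textbf{The graph $G_{w,\xi}(\Gamma)$}
\begin{enumerate}
\item Replace each $a\in V(F^*)$ by an independent set $X_a$. If $a\notin U$, then $X_a$ is a single vertex. If $a\in U$, then $X_a$ consists of the triples $(y,z,j)\in[N]\times\{0,1\}^{E_a}\times[w]$ in which the parity of $z$ is $\xi$ for $a=a_0$, and is $0$ for $a\ne a_0$.
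\item For $ab\in Y$, join all of $X_a$ to all of $X_b$.
\item For $ab\in E(T)$, join $(y,z,j)\in X_a$ to $(y',z',j')\in X_b$ when $z_{ab}=z'_{ab}$ and the following holds: $y=y'$ if $ab$ lies in one of the $k$ trees, and $yy'\in E(\Gamma)$ if $ab$ is a connecting edge.
\item Add isolated vertices until there are $n$ vertices.
\end{enumerate}
\end{framed}

The bound on $n$ makes the last step possible. Patterns have no isolated vertices, so every homomorphism $F\to G_{w,\xi}$ projects to a homomorphism $\psi:F\to T\cup Y$. Therefore
\[
\hom(F,G_{w,\xi})=\sum_{\psi:F\to T\cup Y}w^{|\psi^{-1}(U)|}\,\ell_\xi(\psi),
\]
where $\ell_\xi(\psi)$ counts the choices of a pair $(y,z)$ for each vertex of $\psi^{-1}(U)$ that respect steps 1 and 3. This is a polynomial in $w$ of degree at most $v(F)\le2D$.

\medskip\noindent\textbf{Maps that miss an edge of $T$ cancel.}
Suppose that $\psi$ sends no edge of $F$ onto $e\in E(T)$. Take a shortest path in $T$ from $a_0$ to an end of $e$, and call that end $a$. Flip the bit of each edge of the path at both of its ends, and flip the bit of $e$ at $a$ only. This changes the parity at $a_0$ and nowhere else. It preserves the conditions of step 3 on every edge other than $e$. So it is a bijection that shows $\ell_0(\psi)=\ell_1(\psi)$.

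\medskip\noindent\textbf{The coefficient of $w^t$.}
A map that covers all edges of $T$ has $|\psi^{-1}(U)|\ge t$. Call it \emph{tight} if equality holds, so that each vertex of $U$ has exactly one preimage. For a tight $\psi$, the choices of the values $y$ correspond to the ordered $k$-cliques of $\Gamma$. The choices of the vectors $z$ correspond to assignments of one bit to each edge of $T$ with prescribed parities at the vertices. As $T$ is connected, there are $2^{e(T)-t+1}$ of these for $\xi=0$, and none for $\xi=1$. So the lemma holds with
\[
\lambda=k!\,2^{e(T)-t+1}\Lambda(Y),\qquad\Lambda(Y)=\sum_Fa_F\cdot\#\{\text{tight }\psi:F\to T\cup Y\},
\]
provided that $\Lambda(Y)\ne0$.

\medskip\noindent\textbf{Choosing $Y$.}
By inclusion--exclusion,
\[
\sum_Y(-1)^{e(F^*)-e(T)-|Y|}\Lambda(Y)=\sum_Fa_F\cdot\#\{\text{tight }\psi:F\to F^*\text{ that cover all edges of }F^*\}.
\]
Suppose that $a_F\ne0$ and that $F$ has such a map $\psi$. Tightness implies that $F$ contains a copy of $T$, and so has a $K_k$ minor. Also $\psi$ is surjective on edges, and hence on vertices. By the choice of $F^*$, it is bijective on both, so it is an isomorphism. The right side therefore equals $a_{F^*}|\Aut(F^*)|\ne0$. Hence $\Lambda(Y)\ne0$ for some $Y$.
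\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c=\eps^2/(200C_0)$ and $d=\lfloor C_0k\sqrt{\log k}\rfloor$. By Observation~\ref{obs}(i), write $f=\sum_Fa_F\hom(F,\cdot)$ over patterns with at most $D$ edges.

Suppose that no $F$ with $a_F\ne0$ has a $K_k$ minor. Then $f\in\cV(d,D)$ by Theorem~\ref{thm:kt}. Theorem~\ref{thm:uncond} gives $\Adv_\kappa(f)\le3n^{-\eps}$, contrary to the assumption. So some such $F$ has a $K_k$ minor.

The conditions on $k$ and $D$ imply $k\le\frac14\log n$ and $D\le\log^3n$. Hence Lemma~\ref{lem:reduction} applies with $N=\lfloor\sqrt n\rfloor$ when $n$ is large. Interpolation at $w=1,\dots,2D+1$ expresses the number of $k$-cliques as a fixed linear combination of the $4D+2$ values $f(G_{w,\xi}(\Gamma))$.

To decide $k$-Clique, it suffices to test whether the coefficient of $w^t$ is zero. The interpolation coefficients are rationals with $D^{O(1)}$ bits, and each value of $f$ has at most $s$ bits. So this takes a circuit of size $(sn)^{O(1)}$.
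\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spch}]
Let $k=\lfloor c\log^3n/(3D(\log\log n)^{3/2})\rfloor$ and $N=\lfloor\sqrt n\rfloor$. For the given range of $D$, we have $k\to\infty$ and $k\le\log N$. Also $\log k\le\log\log n$ and $\log D\le3\log\log n$, so Theorem~\ref{thm:main} applies. If the statistic has a circuit of size $s$, then Hypothesis~\ref{hyp} gives $(sn)^{O(1)}\ge N^{\alpha k}$. Thus $s\ge n^{\Omega(k)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:w1}]
Suppose that such a family exists, with circuits of size $O(n^{a_1})$. Let $D$ be the larger of its degree and $\lceil\log^2n\rceil$, so that $D\log D=o(\log^3n)$. For each fixed $k\ge3$, Theorem~\ref{thm:main} applies for all large $n$. Taking $n=N^2$ gives circuits for $k$-Clique of size $O(N^a)$, where $a$ depends on $a_1$ but not on $k$. This contradicts the assumption.
\end{proof}

\appendix
\section{Deferred Proofs}\label{app}

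\begin{proof}[Proof of Observation~\ref{obs}]
(i) The multilinear expansion of a statistic is unique, so its coefficients are invariant under vertex permutations. Hence the statistic is a linear combination of injective homomorphism counts $\inj(F,\cdot)$ of patterns with at most $D$ edges. We have $\hom(F,\cdot)=\sum_\pi\inj(F/\pi,\cdot)$, summed over partitions with no edge inside a part. Each proper quotient has fewer vertices and no more edges. The claim follows by induction on $v(F)$.

(ii) Let $X$ be the $0/1$ adjacency matrix and $J$ the all-ones matrix. Substitute $A=2X-J+I$ in $\sigma(F)$ and expand. In each term, every edge of $F$ is kept, deleted or contracted. A kept edge that becomes a loop makes the term vanish. Parallel kept edges act as a single edge, and each isolated vertex gives a factor $n$. So every term is a multiple of $\hom(F',\cdot)$ for a pattern $F'$ that is a minor of $F$.
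\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wick}]
For $z\in\{-1,1\}$ we have
\[
\mathrm e^{tz}=\exp(\ln\cosh t)\,(1+z\tanh t),\qquad\ln\cosh t=\sum_{j\ge2}\theta_{j-1}\frac{t^j}{j!}.
\]
Put $h_0(z)=1$ and $h_j(z)=\theta_jz$ for $j\ge1$. Compare coefficients using the exponential formula. This shows that $z^j$ is the sum, over all families of disjoint nonempty even subsets $g$ of $[j]$, of $h_{j'}(z)\prod_g\theta_{|g|-1}$, where $j'$ is the number of uncovered elements.

Fix $x:V(F)\to[n]$. For a set $R$ of edges, let $W_x(R)=0$ if $x$ sends both ends of some edge of $R$ to the same vertex. Otherwise let $W_x(R)=\prod_ph_{j_p}(A_p)$, where $p$ ranges over pairs of distinct vertices of $[n]$, and $j_p$ is the number of edges of $R$ sent onto $p$. Let $I_x(g)$ indicate that $x$ sends all edges of $g$ onto one pair of distinct vertices. Applying the identity for $z^j$ at each pair gives
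\[
\prod_{ab\in E(F)}A_{x_ax_b}=\sum_{\{g\}}\Bigl(\prod_g\theta_{|g|-1}I_x(g)\Bigr)W_x(\text{uncovered edges}),
\]
where the sum is over families of disjoint nonempty even sets of edges. If $x$ sends both ends of some edge to the same vertex, then both sides are zero.

Next, consider the $2^{|g|-1}$ orientations of $g$ up to reversal. We have
\[
I_x(g)=\sum_{\text{orientations}}\mathbf 1[x\text{ is constant on the tails and on the heads}]-2^{|g|-1}\,\mathbf 1[x\text{ is constant on all ends}].
\]
Substituting this turns the sum over families into a sum over gluings $\cP$, with weight $\wt(\cP)$ and with $x$ required to be constant on each block. Now sum over $x$. Each dead block gives a factor $n$. Grouping the maps on the live blocks by the partition that they induce gives $\omega(F/\cP)$.
\end{proof}

We end with the two side remarks from the introduction. Neither is used in the proofs above.

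\paragraph{SPCH implies Hypothesis~\ref{hyp}.}
By the circuit form of SPCH we mean that, for some $\beta>0$ and all large $n$, no circuit of size $n^{\beta\log n}$ distinguishes the two distributions. Suppose that Hypothesis~\ref{hyp} fails. Then for every $\alpha>0$ there are arbitrarily large $N$, and $k\in[1/\alpha,\log N]$, for which $k$-Clique has circuits of size $N^{\alpha k}$. Put $L=\lfloor\sqrt{k\log N}/4\rfloor$, $n=2^L$ and $\ell=\lceil3L/k\rceil$. Then $n^\ell\le N$ and $3L\le k\ell=O(L)$. Given $G$ on $[n]$, form the graph on the $\ell$-subsets of $[n]$ in which two sets are adjacent when they are disjoint and their union is a clique. It has a $k$-clique exactly when $G$ has a $k\ell$-clique. For large $n$, this always happens in the planted case, and it happens with probability $o(1)$ in the null case. The resulting distinguisher has size $N^{\alpha k+O(1)}=n^{O(\alpha\log n)}$, which is a contradiction for small $\alpha$.

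\paragraph{The clique count has unbounded advantage.}
Let $t=\lceil3\log n\rceil\le\kappa$, and let $Z$ be the number of $t$-cliques. In the planted case $Z\ge1$. Under $\cG(n,\frac12)$ we have $\E Z\le n^t2^{-\binom t2}=n^{-\Omega(\log n)}$, and
\[
\E Z^2\le\E Z\cdot\sum_{j=0}^t\binom tj\,n^{t-j}\,2^{-(t-j)(t+j-1)/2}\le2^t\,\E Z=o(1).
\]
Hence $\Adv_\kappa(Z)\to\infty$.

\end{document}
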